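\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Bes}{\dot B^{1/2}_{2,\infty}}

\begin{document}

\title{On the limit of the Euler-$\alpha$ model: a short proof of the
convergence rates for classical solutions and for vortex patches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Keywords:} Euler-$\alpha$; Euler equations; rate of
convergence; weighted energy estimate; vortex patch.

\noindent\textbf{Mathematics Subject Classification:} 76B03, 35Q35, 76B47.

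\begin{abstract}
We give short proofs of the two convergence theorems of Linshiz and Titi for
the Euler-$\alpha$ equations. For data in $H^m(\R^n)$, $m>n/2+1$, a weighted
energy estimate and one continuity argument yield the lifespan, the
convergence in $H^m$ and the rates in $H^{m-1}$ and $H^{m-2}$, without any
auxiliary solutions with regularized data. For a planar vortex patch we obtain
the rate $\alpha^{3/2}$ in $L^2$ from the regularity of the Euler solution
alone. The only bounds needed for the Euler-$\alpha$ patch are those that
follow from the conservation of the $L^p$ norms of its vorticity.
\end{abstract}

\section{Introduction}

The inviscid second-grade fluid \cite{DF}, or Euler-$\alpha$ model \cite{HMR},
in $\R^n$, $n=2,3$, is described by
\begin{align}
&\partial_t v^\alpha+(u^\alpha\cdot\nabla)v^\alpha+v^\alpha_j\nabla u^\alpha_j
 +\nabla p^\alpha=0,\label{eq:model}\\
&u^\alpha=G_\alpha v^\alpha,\qquad G_\alpha=(1-\alpha^2\Delta)^{-1},\notag\\
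&\nabla\cdot v^\alpha=0,\qquad v^\alpha(x,0)=v^{in,\alpha}(x),\notag
\end{align}
where repeated indices are summed. The value $\alpha=0$ gives the Euler
equations, and in that case we drop the superscript.

Linshiz and Titi \cite{LT} proved two theorems on the limit $\alpha\to0$. The
first concerns data in $H^m$, $m>n/2+1$. It states that for small $\alpha$ the
solution $v^\alpha$ exists on any compact interval on which $v$ does, and
converges to $v$ in $H^m$, with rate $\alpha$ in $H^{m-1}$ and $\alpha^2$ in
$H^{m-2}$. Their proof adapts Masmoudi's treatment of the inviscid limit
\cite{M}, which is of Bona--Smith type \cite{BS}. One solves both systems again
with regularized data, estimates three differences in $H^m$, and iterates over
short time intervals. Regularized data are also the basis of the later work of
Guo, Li and Yin \cite{GLY} on the inviscid limit, and of Schindler and
Wiedemann \cite{SW} on the inviscid Leray-$\alpha$ model.

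The second theorem states that $\|v^\alpha-v\|_{L^2}=O(\alpha^{3/2})$ for a
planar vortex patch with $C^{1,\gamma}$ boundary. It is the counterpart of the
Navier--Stokes results of \cite{CW,AD,M}. The proof in \cite{LT} carries the
Bertozzi--Constantin argument \cite{BC} over to the Bessel kernel of
\eqref{eq:model}, in order to bound $\|\nabla u^\alpha\|_{L^\infty}$ uniformly
in $\alpha$. It then propagates Besov regularity along the Euler-$\alpha$ flow
and estimates the pressure. The rates of Oliver and Shkoller \cite{OS} and of
Abbate, Crippa and Spirito \cite{ACS} apply to general bounded vorticity, but
their exponents deteriorate with time.

In this paper we prove both theorems from one equation for the difference. Let
$\PP$ be the Leray projector and put
\[
B(u,f)_i=u_j(\partial_jf_i-\partial_if_j).
\]
Since $(u\cdot\nabla)f+f_j\nabla u_j=B(u,f)+\nabla(u\cdot f)$, the system
\eqref{eq:model} is the equation
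\begin{equation}\label{eq:E}
\partial_tf+\PP B(G_\alpha f,f)=0,\qquad\nabla\cdot f=0,
\end{equation}
for $f=v^\alpha$. By bilinearity, $w=v^\alpha-v$ satisfies
\begin{equation}\label{eq:diff}
\partial_tw+\PP B(v,w)+\PP B\big(G_\alpha w-(1-G_\alpha)v,\;v^\alpha\big)=0 .
\end{equation}
In \eqref{eq:diff} the transporting field is $v$, the filter error
$1-G_\alpha$ acts on $v$, and $v^\alpha$ enters the last term only through its
vorticity. For a patch that vorticity is bounded by a constant, so no
regularity theory for the Euler-$\alpha$ patch is needed. For classical
solutions, \eqref{eq:diff} gives the rates, and hence controls the low
frequencies of $w$. The high frequencies of $v^\alpha$ and of $v$ are
controlled separately, by an energy estimate with an explicit weight.

The tools themselves are known. Estimating a difference through the gradient
of only one of the two solutions is the energy method of \cite{Y,CW}, and a
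splitting close to \eqref{eq:diff} gives the Sobolev rates in \cite{SW}. The
use of Fourier weights, or frequency envelopes, in place of the Bona--Smith
argument comes from dispersive equations; see \cite{KT}, \cite[Section~10]{CCT}
and \cite{IT}. Our commutator bound is an elementary $L^2$ version of that of
Kato and Ponce \cite{KP}. The role of the space $\Bes$ for patches was found by
Abidi and Danchin \cite{AD}.

Section~\ref{sec:classical} treats classical solutions, and
Section~\ref{sec:patch} treats vortex patches. Local existence for
\eqref{eq:E} is proved in the Appendix. No result of \cite{LT} is used. The
only substantial results that we quote are in Proposition~\ref{prop:known}: the
existence of the patch solutions, and the Lipschitz bound for the Euler patch.

Throughout, constants do not depend on $\alpha$. We write
$\br\xi=(1+|\xi|^2)^{1/2}$ and $\|f\|_s=\|\br D^sf\|_{L^2}$, and
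$(\cdot,\cdot)_s$ is the corresponding inner product. Matrices carry the
operator norm. The multipliers $\PP$ and $G_\alpha$ have norm at most one on
every $H^s$. We shall use in both sections that, for divergence-free
$u\in W^{1,\infty}$ and $g\in H^1$, integration by parts gives
\begin{equation}\label{eq:ibp}
|(B(u,g),g)_0|=\Big|\int\partial_iu_j\,g_ig_j\,dx\Big|
\le\|\nabla u\|_{L^\infty}\|g\|_0^2 .
\end{equation}

\section{Classical solutions}\label{sec:classical}

In this section we fix a real number $m>n/2+1$. A solution of \eqref{eq:E} on
$[0,\tau]$ is understood to lie in $C([0,\tau];H^m)$. By the equation, it then
lies in $C^1([0,\tau];H^{m-1})$. The following local result is proved in the
Appendix.

\begin{proposition}\label{prop:local}
There is $c=c(n,m)>0$ such that, for all $\alpha\ge0$ and $M>0$, equation
\eqref{eq:E} has a solution on $[0,c/M]$ for every divergence-free datum with
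$\|f^{in}\|_m\le M$. Solutions are unique on any time interval.
\end{proposition}

The next theorem is \cite[Theorem~2.2]{LT}, where the cases $\theta=1,2$ are
stated.

\begin{theorem}\label{thm:smooth}
Let $v^{in},v^{in,\alpha}\in H^m(\R^n)$ be divergence free, with
$\|v^{in,\alpha}-v^{in}\|_m\to0$ as $\alpha\to0$. Suppose that the Euler
solution $v$ with datum $v^{in}$ exists on $[0,T^*)$, let $0<T<T^*$, and put
$M=1+\sup_{[0,T]}\|v\|_m$. Then there is $\bar\alpha>0$ such that for
$\alpha\le\bar\alpha$ the system \eqref{eq:model} has a unique solution
$v^\alpha\in C([0,T];H^m)\cap C^1([0,T];H^{m-1})$. Moreover,
\[
\sup_{0\le t\le T}\|(v^\alpha-v)(t)\|_m\to0\quad\text{as }\alpha\to0,
\]
and for $1\le\theta\le2$ and $0\le t\le T$,
\begin{equation}\label{eq:rate}
\|(v^\alpha-v)(t)\|_{m-\theta}\le
\big(\|v^{in,\alpha}-v^{in}\|_{m-\theta}+C_1\alpha^\theta t\big)e^{C_1t},
\end{equation}
where $C_1$ depends only on $n$, $m$ and $M$.
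\end{theorem}

In the rest of this section $C$ depends only on $n$ and $m$. We call
$a:[1,\infty)\to(0,\infty)$ a \emph{weight} if
\begin{equation}\label{eq:weight}
a(r)\le a(\lambda r)\le\lambda^{m+1}a(r)\qquad\text{for all }r,\lambda\ge1,
\end{equation}
and we then write $A=a(\br D)$. If $a$ is a weight, so is $\min(a,k)$ for every
$k>0$. The weights that we need are $r^s$, $0\le s\le m$, and
\[
a_N(r)=r^m\min(1,r/N),\qquad A_N=a_N(\br D),\qquad N\ge1 .
\]
For $f\in H^m$ we have $\|A_Nf\|_0\le\|f\|_m$, and $\|A_Nf\|_0\to0$ as
$N\to\infty$ by dominated convergence. Separating the frequencies $\br\xi\le N$
from the others, we also have
\begin{equation}\label{eq:split}
\|f\|_m\le N^{m-s}\|f\|_s+\|A_Nf\|_0,\qquad0\le s\le m .
\end{equation}

\begin{lemma}\label{lem:B}
Let $u,f\in H^m$ be divergence free. For every bounded weight $a$,
\begin{equation}\label{eq:B1}
|(AB(u,f),Af)_0|\le C\big(\|u\|_m\|Af\|_0+\|Au\|_0\|f\|_m\big)\|Af\|_0 .
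\end{equation}
For $0\le s\le m-1$,
\begin{equation}\label{eq:B2}
|(B(u,f),f)_s|\le C\|u\|_m\|f\|_s^2,\qquad
\|B(u,f)\|_s\le C\|u\|_s\|f\|_m .
\end{equation}
\end{lemma}

\begin{proof}
Since $m-1>n/2$, multiplication by an $H^{m-1}$ function is bounded on $L^2$
and on $H^{m-1}$, hence on $H^s$ by interpolation. This is the second
inequality in \eqref{eq:B2}.

Now let $a$ be a bounded weight, or $a(r)=r^s$. In both cases $Af\in H^1$.
Write $AB(u,f)=B(u,Af)+E$. By \eqref{eq:ibp}, the first term contributes at
most $C\|u\|_m\|Af\|_0^2$, so it remains to bound $\|E\|_0$. With
$\zeta=\xi-\eta$,
\[
|\hat E(\xi)|\le C\int|a(\br\xi)-a(\br\eta)|\,\br\eta\,
|\hat u(\zeta)|\,|\hat f(\eta)|\,d\eta .
\]
We have $|\br\xi-\br\eta|\le\br\zeta$. If $2\br\zeta\le\br\eta$, then $\br\xi$
and $\br\eta$ are within a factor $2$ of each other, and \eqref{eq:weight}
gives $|a(\br\xi)-a(\br\eta)|\le Ca(\br\eta)\br\zeta/\br\eta$. Otherwise
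$\br\xi$ and $\br\eta$ are both at most $3\br\zeta$, so that $a(\br\xi)$ and
$a(\br\eta)$ are both at most $3^{m+1}a(\br\zeta)$. Hence
\begin{equation}\label{eq:symbol}
|a(\br\xi)-a(\br\eta)|\,\br\eta\le C\br\zeta\,a(\br\eta)
+Ca(\br\zeta)\br\eta\,\mathbf 1_{\{\br\eta<2\br\zeta\}} .
\end{equation}
Because $\br\cdot^{1-m}\in L^2$, we have
$\|\br\cdot\hat g\|_{L^1}\le C\|g\|_m$ for every $g$. Young's inequality
therefore gives $\|E\|_0\le C(\|u\|_m\|Af\|_0+\|Au\|_0\|f\|_m)$, which proves
\eqref{eq:B1}. When $a(r)=r^s$, the last term of \eqref{eq:symbol} is at most
$C\br\zeta^m\br\eta^{s+1-m}$, and
$\|\br\cdot^{s+1-m}\hat f\|_{L^1}\le C\|f\|_s$. Thus
$\|E\|_0\le C\|u\|_m\|f\|_s$, which proves the first inequality in
\eqref{eq:B2}.
\end{proof}

\begin{lemma}\label{lem:apriori}
Let $f$ and $g$ solve \eqref{eq:E} on $[0,\tau]$ with parameters $\alpha\ge0$
and $\beta\ge0$ respectively, and suppose that $\|f\|_m,\|g\|_m\le M$ there.
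Then for every weight $a$, every $0\le s\le m-1$ and $0\le t\le\tau$,
\begin{align}
\|Af(t)\|_0&\le e^{CMt}\|Af(0)\|_0,\label{eq:tail}\\
\|(f-g)(t)\|_s&\le e^{CMt}\Big(\|(f-g)(0)\|_s
+CM\int_0^t\|(G_\alpha-G_\beta)g\|_s\,dt'\Big).\label{eq:stab}
\end{align}
\end{lemma}

\begin{proof}
If $a$ is bounded, then $Af\in C^1([0,\tau];L^2)$, and \eqref{eq:B1} with
$u=G_\alpha f$ gives $\frac{d}{dt}\|Af\|_0^2\le CM\|Af\|_0^2$. This proves
\eqref{eq:tail} for bounded weights. For a general weight, apply it to
$\min(a,k)$ and let $k\to\infty$.

As in \eqref{eq:diff}, the difference $w=f-g$ satisfies
\[
\partial_tw+\PP B(G_\beta g,w)+\PP B\big(G_\alpha w+(G_\alpha-G_\beta)g,\,f\big)=0 .
\]
By \eqref{eq:B2},
$\frac{d}{dt}\|w\|_s^2\le CM\big(\|w\|_s+\|(G_\alpha-G_\beta)g\|_s\big)\|w\|_s$,
and Gr\"onwall's lemma gives \eqref{eq:stab}.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
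Put $w=v^\alpha-v$, and take $\alpha$ so small that $\|w(0)\|_m<1$. Let
$T_\alpha>0$ be the supremum of the times $\tau\le T$ such that $v^\alpha$
exists on $[0,\tau]$ and satisfies $\|v^\alpha\|_m\le M$ there. By
Proposition~\ref{prop:local}, $v^\alpha$ extends beyond $T_\alpha$, and
Lemma~\ref{lem:apriori} applies on $[0,T_\alpha]$.

The symbol of $1-G_\alpha$ is at most
$\min(1,\alpha^2|\xi|^2)\le(\alpha|\xi|)^\theta$, so
$\|(1-G_\alpha)v\|_{m-\theta}\le\alpha^\theta M$. Hence \eqref{eq:stab}, with
$\beta=0$ and $s=m-\theta$, gives \eqref{eq:rate} on $[0,T_\alpha]$. We use
this with $\theta=1$, together with \eqref{eq:split} and with \eqref{eq:tail}
for each of $v^\alpha$ and $v$. For $t\le T_\alpha$ and any $N\ge1$ we obtain
\begin{align*}
\|w(t)\|_m&\le N\|w(t)\|_{m-1}+\|A_Nv^\alpha(t)\|_0+\|A_Nv(t)\|_0\\
&\le e^{CMT}\Big((N+1)\|w(0)\|_m+CM^2TN\alpha+2\|A_Nv^{in}\|_0\Big).
\end{align*}
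Letting $\alpha\to0$ and then $N\to\infty$, we find that
$\sup_{[0,T_\alpha]}\|w\|_m\to0$. In particular
$\|v^\alpha(T_\alpha)\|_m<M$ for all small $\alpha$. By continuity this forces
$T_\alpha=T$, and all the assertions follow.
\end{proof}

We comment on the constant. In \cite{LT} it is written
$C(\|v^{in}\|_m,T)$, because $M$ is there taken to be bounded by a function of
these two quantities. Such a bound holds for $n=2$ \cite{BKM,KP}, and for $n=3$
on the interval of Proposition~\ref{prop:local}. Whenever it holds, $C_1$ has
that form too. Conversely, a constant of that form implies such a bound, so
nothing is lost by our formulation. To see this, apply \eqref{eq:rate} with
$\theta=1$ to the data $v^{in}$ and $v^{in}(\cdot+\sqrt\alpha\,e_k)$, whose
Euler-$\alpha$ solutions are translates of each other. Use the triangle
inequality, divide by $\sqrt\alpha$ and let $\alpha\to0$. The result is
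$\|\partial_kv(t)\|_{m-1}\le e^{C_1t}\|\partial_kv^{in}\|_{m-1}$, which together
with the conservation of energy bounds $M$.

\section{The vortex patch case}\label{sec:patch}

In this section $n=2$ and $q^{in}=q_0\chi_\Omega$, where $q_0\ne0$ and $\Omega$
is a bounded, simply connected domain with $C^{1,\gamma}$ boundary,
$0<\gamma<1$. Let $x^\perp=(-x_2,x_1)$ and $K(x)=x^\perp/(2\pi|x|^2)$. In terms
of $q^\alpha=\curl v^\alpha$, the system \eqref{eq:model} reads
\begin{equation}\label{eq:vort}
\partial_tq^\alpha+\diver(q^\alpha u^\alpha)=0,\qquad
v^\alpha=K*q^\alpha,\qquad u^\alpha=G_\alpha v^\alpha,\qquad
q^\alpha(0)=q^{in}.
\end{equation}
We also note that in the plane $B(u,f)=(\curl f)\,u^\perp$. We use the
following classical results.

\begin{proposition}\label{prop:known}
\emph{(i) (\cite{Y} for $\alpha=0$, \cite{OS} for $\alpha>0$.)} The system
\eqref{eq:vort} has a unique global weak solution with bounded, integrable
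vorticity, and $q^\alpha$ is transported by the area-preserving flow of
$u^\alpha$.

\emph{(ii) (\cite{C,BC}.)} There is $\Lambda=\Lambda(q^{in})$ such that the
Euler velocity satisfies $\|\nabla v(t)\|_{L^\infty}\le\Lambda e^{\Lambda t}$
for all $t\ge0$.
\end{proposition}

By (i), all the $L^p$ norms of $q^\alpha$ are conserved. The kernel $K$ is
integrable on the unit disc and lies in $L^4\cap L^\infty$ outside it, and
$G_\alpha$ is convolution with a probability density. Hence $v^\alpha$ and
$u^\alpha$ are bounded in $L^4\cap L^\infty$, uniformly in $t$ and $\alpha$. We
set
\[
L(t)=\|\nabla v(t)\|_{L^\infty},\qquad V(t)=\int_0^tL(\tau)\,d\tau,
\]
and note that $|q_0|=\|\curl v(t)\|_{L^\infty}\le2L(t)$.

Let $\Pi_j$ be the Fourier projection onto $\{2^j\le|\xi|<2^{j+1}\}$. We use
the norm
\[
\|f\|_{\Bes}=\sup_{j\in\mathbb Z}2^{j/2}\|\Pi_jf\|_0,
\]
which is equivalent to the one defined by smooth dyadic blocks. It is finite
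for $q^{in}$, as is well known \cite{AD,M}. Indeed, on the $j$th annulus we
have $|e^{i2^{-j}\xi_k}-1|\ge1/2$ for $k=1$ or for $k=2$. Also
$\|\chi_\Omega(\cdot+y)-\chi_\Omega\|_0^2
=\|\chi_\Omega(\cdot+y)-\chi_\Omega\|_{L^1}\le|y|\,|\partial\Omega|$, where
$|\partial\Omega|$ is the perimeter. Therefore
\[
\|\Pi_j\chi_\Omega\|_0^2\le
4\sum_{k=1,2}\|\chi_\Omega(\cdot+2^{-j}e_k)-\chi_\Omega\|_0^2
\le8\cdot2^{-j}|\partial\Omega| .
\]
In the rest of this section $C$ is an absolute constant. The exponent $3/2$
comes from the next lemma, which involves only the Euler solution.

\begin{lemma}\label{lem:filter}
For all $\alpha>0$ and $t\ge0$,
\[
\|(1-G_\alpha)v(t)\|_0\le C\alpha^{3/2}\|q^{in}\|_{\Bes}\,e^{V(t)} .
\]
\end{lemma}

\begin{proof}
Write $q^{in}=\ell+h$, where $\ell$ contains the frequencies
$|\xi|\le1/\alpha$ and $h$ contains the others. Summing geometric series, we
get
\[
\|h\|_0\le C\alpha^{1/2}\|q^{in}\|_{\Bes},\qquad
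\|\nabla\ell\|_0\le C\alpha^{-1/2}\|q^{in}\|_{\Bes}.
\]
Let $Y$ be the inverse of the Euler flow map at time $t$. It preserves area,
its Lipschitz constant is at most $e^{V(t)}$, and
$q(t)=h\circ Y+\ell\circ Y$. Since $\Delta v=\nabla^\perp q$, we have
$(1-G_\alpha)v=-\alpha^2\nabla^\perp G_\alpha q$. The symbol of
$\alpha^2\nabla^\perp G_\alpha$ has modulus
$\alpha^2|\xi|/(1+\alpha^2|\xi|^2)\le\min(\alpha,\alpha^2|\xi|)$. Hence
\[
\|(1-G_\alpha)v(t)\|_0\le\alpha\|h\circ Y\|_0+\alpha^2\|\nabla(\ell\circ Y)\|_0
\le\alpha\|h\|_0+\alpha^2e^{V(t)}\|\nabla\ell\|_0 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:patch}
Let $v$ and $v^\alpha$, $\alpha>0$, be the Euler and Euler-$\alpha$ velocities
with initial vorticity $q^{in}=q_0\chi_\Omega$. Then $w=v^\alpha-v$ is square
integrable, and for all $t\ge0$
\begin{equation}\label{eq:patch}
\|w(t)\|_{L^2}\le C\alpha^{3/2}\|q^{in}\|_{\Bes}\,V(t)\,e^{3V(t)} .
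\end{equation}
In particular, there is $C_2=C_2(q^{in})$ such that
$\|w(t)\|_{L^2}\le C_2\,\alpha^{3/2}\exp(C_2e^{C_2t})$.
\end{theorem}

\begin{proof}
We first check that \eqref{eq:diff} holds in $L^2$. For $\alpha\ge0$, the field
$B(u^\alpha,v^\alpha)=q^\alpha(u^\alpha)^\perp$ is bounded in $L^2$ uniformly
in $t$ and $\alpha$, and its curl is $\diver(q^\alpha u^\alpha)$. By
\eqref{eq:vort}, the field
\[
v^\alpha(t)-K*q^{in}+\int_0^t\PP B(u^\alpha,v^\alpha)\,d\tau\in L^4+L^2
\]
has zero curl and zero divergence. It is thus harmonic, and so it vanishes.
Subtracting the same identity for $\alpha=0$, we see that $w$ is a Lipschitz
function of $t$ with values in $L^2$, that $w(0)=0$, and that \eqref{eq:diff}
holds for almost every $t$. Moreover $w(t)\in H^1$, because $\diver w=0$ and
$\curl w\in L^2$.

Now take the inner product of \eqref{eq:diff} with $w$. We use \eqref{eq:ibp}
for the second term of \eqref{eq:diff}. For the third we use that
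$|B(z,v^\alpha)|=|q^\alpha|\,|z|\le|q_0|\,|z|$ pointwise, for any field $z$.
This gives
\begin{align*}
\frac12\frac{d}{dt}\|w\|_0^2
&\le L\|w\|_0^2+|q_0|\big(\|w\|_0+\|(1-G_\alpha)v\|_0\big)\|w\|_0\\
&\le3L\|w\|_0^2+CL\,\alpha^{3/2}\|q^{in}\|_{\Bes}\,e^{V}\|w\|_0,
\end{align*}
by $|q_0|\le2L$ and Lemma~\ref{lem:filter}. Gr\"onwall's lemma yields
\eqref{eq:patch}. The last assertion follows because $V(t)\le e^{\Lambda t}$,
by Proposition~\ref{prop:known}(ii).
\end{proof}

Theorem~\ref{thm:patch} contains \cite[Theorem~3.11]{LT}, in which $V(t)$ is
replaced by the larger quantity
$\int_0^t(\|\nabla v\|_{L^\infty}+\|\nabla u^\alpha\|_{L^\infty})\,d\tau$. The
first display of that theorem is printed with $\|w\|_{L^2}^2$ on the left,
while its proof arrives at the unsquared norm, as in \eqref{eq:patch}. The
squared form follows as well, with a constant depending on $q^{in}$. Indeed,
the first step of our proof gives $\|w(t)\|_0\le C(q^{in})\,t$, and
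$t\le2V(t)/|q_0|\le2e^{V(t)}/|q_0|$. It suffices to multiply this bound by
\eqref{eq:patch}.

\section*{Appendix}
\setcounter{section}{1}\setcounter{equation}{0}
\renewcommand{\thesection}{\Alph{section}}

\subsection{Local existence of classical solutions}

We prove Proposition~\ref{prop:local} by the usual Fourier truncation, using
only Lemmas~\ref{lem:B} and~\ref{lem:apriori}. Uniqueness is \eqref{eq:stab}
with $\beta=\alpha$. For existence, let $J_R$ be the Fourier projection onto
$\{\br\xi\le R\}$, $R\ge1$, and consider
\[
\partial_tf_R+J_R\PP B(G_\alpha f_R,f_R)=0,\qquad f_R(0)=J_Rf^{in}.
\]
This is an ordinary differential equation with a bounded quadratic
nonlinearity, posed in the Hilbert space of divergence-free $L^2$ fields fixed
by $J_R$. The orthogonal projection $J_R$ commutes with $A$ and fixes $f_R$, so
the proof of \eqref{eq:tail} applies to $f_R$. It gives
$\|Af_R(t)\|_0\le e^{2CMt}\|Af^{in}\|_0$ as long as $\|f_R\|_m\le2M$. Choose
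$c$ so that $e^{2Cc}<2$. Taking $a(r)=r^m$ and then $a=a_N$, we conclude that
$f_R$ exists on $[0,c/M]$ and that on this interval
\[
\|f_R\|_m\le2M,\qquad\|A_Nf_R\|_0\le2\|A_Nf^{in}\|_0 .
\]

Next, $f_R$ satisfies \eqref{eq:E} with the right-hand side
$(1-J_R)\PP B(G_\alpha f_R,f_R)$, whose $L^2$ norm is at most $CM^2R^{1-m}$ by
\eqref{eq:B2}. Adding this term in the proof of \eqref{eq:stab}, with $s=0$ and
$\beta=\alpha$, we get $\|f_R-f_S\|_0\le CMR^{1-m}$ on $[0,c/M]$ for $S\ge R$.
By \eqref{eq:split},
\[
\|f_R-f_S\|_m\le CMN^mR^{1-m}+4\|A_Nf^{in}\|_0 .
\]
Letting $R\to\infty$ and then $N\to\infty$, we see that $f_R$ is a Cauchy
family in $C([0,c/M];H^m)$. Its limit solves \eqref{eq:E} with datum $f^{in}$,
because $B$ is continuous from $H^m\times H^m$ to $H^{m-1}$. \qed

\end{document}
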